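# A linear delay scheme for a brain tumor model with lactate, viscoelasticity and damage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the global existence theorem of Cavalleri, Colli, Miranville and Rocca for their brain tumor model. We replace the constraint graph by its Yosida approximation with parameter $\lambda$ and delay every nonlinear term, including this one, by $\lambda^2$. The approximate problem then splits into uncoupled linear problems. The proof uses no fixed-point theorem and only one passage to the limit. We also prove the accompanying regularity and continuous dependence theorems, with two necessary corrections, and show that uniqueness needs no extra regularity of the data.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain with boundary $\Gamma$. Put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. We write $y=(\varphi,\sigma,z)$, a dot for $\partial_t$, and $\varepsilon(u)$ for the symmetric gradient. The system introduced in [1] is

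$$\dot\varphi-\Delta\varphi=p(\sigma,z)\,\varphi\,(1-\varphi/N)-g(\sigma,z)\,\varphi,\tag{1a}$$

$$\dot\sigma-\Delta\sigma=J(\varphi,z)-\frac{k_1(\varphi,z)\,\sigma}{k_2(\varphi,z)+\sigma},\tag{1b}$$

$$-\operatorname{div}[\mathcal A(y)\varepsilon(\dot u)+\mathcal B(y)\varepsilon(u)]=f,\tag{1c}$$

$$\dot z-\Delta z+\xi=w-\pi(z)-\Psi(x,\varphi,\varepsilon(u)),\qquad \xi\in\beta(z),\tag{1d}$$

with

$$\partial_\nu\varphi=\partial_\nu z=0,\quad \partial_\nu\sigma=\sigma_\Gamma-\sigma,\quad u=0\ \text{ on }\Sigma,\qquad y(0)=y_0,\quad u(0)=u_0.\tag{2}$$

**Previous results.** The main theorem of Cavalleri, Colli, Miranville and Rocca [1, Theorem 3.3] is the global existence of weak solutions for $n=2,3$. For Lipschitz coefficients and smoother data they add higher regularity and continuous dependence [1, Theorems 3.5, 3.6]. The optimal control paper [2] builds on these results. I know of no proof other than the one in [1].

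**What is new.** The main contribution is the existence proof in Section 3. It compares with [1] as follows.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Approximate solutions | Schauder's theorem, two semilinear parabolic problems, and a time discretization | Heat equations with known sources, and Lax–Milgram |
| Passages to the limit | Three: time step, continuity of the fixed-point map, Yosida parameter | One |
| Upper bound for $\sigma$ | Moser–Alikakos estimates | The barrier $M_0+J^*t$ |
| Strong convergence of $\varepsilon(u)$ | A Cauchy estimate using compactness in $L^2(0,T;L^\infty)$ | Dominated convergence and Gronwall |

The key observation is that the Yosida approximation is $1/\lambda$-Lipschitz. Delaying it by $\lambda^2$ therefore costs at most $\lambda\|\dot z\|_{L^2(Q)}$, which the basic estimate absorbs.

The proof also gives more. It works in every dimension and for merely continuous tensors. The tensors may depend on $\sigma$ without the extra assumptions of [1, Remark 3.4].

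Sections 4–6 treat the two companion theorems and are not needed for existence. There, Theorem 3(a) and the counterexample in Section 6 are new to my knowledge.

**Credit.** Approximation by delay goes back to Tonelli. It was used for damage by Frémond, Kuttler and Shillor [3], and for phase fields in [4]. Truncation and the Yosida approximation also appear in [1]. Squaring the equation and comparing time translates are classical devices for monotone operators [5]. Lemma 4 uses the usual freezing of coefficients, and the energy estimate for Theorem 3(b) is essentially that of [1].

## 2. Statements and standard tools

Let $H=L^2(\Omega)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $\|\cdot\|_Q$ be the norm of $L^2(Q)$. We use the same symbols for vector and matrix fields. Put

$$V=H^1(\Omega),\quad W=\{v\in H^2(\Omega):\partial_\nu v=0\},\quad V_0=H_0^1(\Omega)^n,\quad W_0=V_0\cap H^2(\Omega)^n.$$

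By Korn's inequality we may take $\|v\|_{V_0}=\|\varepsilon(v)\|$. Omitting $(0,T)$ from Bochner spaces, set

$$X=H^1(H)\cap L^\infty(V)\cap L^2(W),\qquad Y=H^1(V^*)\cap L^\infty(H)\cap L^2(V).$$

**Hypothesis (A).**

- $N,M_0>0$. The functions $p,g,k_1,k_2,J:\mathbb R^2\to[0,\infty)$ are bounded and continuous, with $\inf k_2>0$ and $J\le J^*$.
- $\mathcal A(y),\mathcal B(y)$ are symmetric fourth-order tensors, bounded and continuous in $y\in\mathbb R^3$. For some $\alpha>0$, $\mathcal A(y)e:e\ge\alpha|e|^2$ for all $y$ and all symmetric matrices $e$.
- $\beta=\partial\hat\beta$, where $\hat\beta:\mathbb R\to[0,\infty]$ is proper, convex and lower semicontinuous, with domain in $[0,1]$. The function $\pi$ is Lipschitz.
- $\Psi(x,\varphi,e)$ is measurable in $x$ and uniformly Lipschitz in $(\varphi,e)$, and $\Psi(\cdot,0,0)\in H$.
- $f,w\in L^\infty(H)$, and $\sigma_\Gamma$ is measurable with $0\le\sigma_\Gamma\le M_0$.
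- $\varphi_0,z_0\in V$, $\sigma_0\in H$, $u_0\in V_0$, with $0\le\varphi_0\le N$, $0\le\sigma_0\le M_0$ and $\hat\beta(z_0)\in L^1(\Omega)$.

Hypotheses (A1)–(A9) of [1] imply (A).

As in [1], a **weak solution** consists of $\varphi,z\in X$, $\sigma\in Y$, $u\in W^{1,\infty}(V_0)$ and $\xi\in L^2(Q)$, with $0\le\varphi\le N$ and $\sigma$ nonnegative and bounded. It takes the initial values in (2), satisfies (1a) and (1d) a.e., and satisfies (1b) and (1c) weakly.

Here "$\dot v-\Delta v=h$, $\partial_\nu v=\ell$" and "$-\operatorname{div}S=f$" hold weakly if, for a.e. $t$,

$$\langle\dot v,\zeta\rangle+(\nabla v,\nabla\zeta)=(h,\zeta)+\int_\Gamma\ell\zeta\quad(\zeta\in V),\qquad (S,\varepsilon(\eta))=(f,\eta)\quad(\eta\in V_0).$$

By separability, these are equivalent to their time-integrated forms.

**Theorem 1 (existence).** *Under (A), in any dimension, (1)–(2) has a weak solution with $\sigma\le M_0+J^*t$. Its norms are bounded in terms of the quantities in (A).*

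This implies the bound $\sigma\le\max\{M_0,J^*\}e^T$ of [1].

The companion theorems use two more hypotheses, both implied by the assumptions (A) and (B) of [1]. Let $\beta^0(r)$ be the element of $\beta(r)$ of least modulus.

- **(L)** $n\le3$, and $p,g,k_1,k_2,J,\mathcal A,\mathcal B$ are Lipschitz.
- **(R)** $w\in H^1(H)$, $\varphi_0,z_0\in W$, $u_0\in W_0$ and $\beta^0(z_0)\in H$.

**Theorem 2 (regularity).** *Under (A), (L) and (R), every weak solution satisfies*

$$\varphi,z\in H^1(V)\cap L^\infty(W),\quad \Delta\varphi\in L^2(V),\quad \xi\in L^\infty(H),\quad u\in W^{1,\infty}(W_0).$$

*If $\Gamma$ is $C^{2,1}$, then also $\varphi\in L^2(H^3)$.*

**Theorem 3 (uniqueness and continuous dependence).** *Assume (A) and (L).*

*(a) The weak solution is unique.*

*(b) Consider two sets of data $(y_0,u_0,f,w,\sigma_\Gamma)$, the second satisfying (R). Write $\delta$ for differences of data and of solutions. Then*

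$$\|\delta y\|_{L^\infty(H)\cap L^2(V)}+\|\delta u\|_{H^1(V_0)}\le C\big(\|\delta y_0\|+\|\delta u_0\|_{V_0}+\|\delta f\|_Q+\|\delta w\|_Q+\|\delta\sigma_\Gamma\|_{L^2(\Sigma)}\big),$$

*where $C$ depends only on $\Omega$, $T$, the coefficients and bounds for the data.*

Theorem 1 contains the existence theorem of [1] in full. The companion theorems of [1] assert $\varphi\in L^2(H^3)$ on $C^2$ domains and have $\|\delta u_0\|$ in place of $\|\delta u_0\|_{V_0}$. Section 6 shows that both assertions must be changed.

### Standard tools

Besides Lax–Milgram and Gronwall, the existence proof uses the following textbook facts.

**(T1) The linear heat equation** [6, 7]. Let $h\in L^2(Q)$.

- For $v_0\in V$, the problem $\dot v-\Delta v=h$, $\partial_\nu v=0$, $v(0)=v_0$ has a unique solution in $X\subset C([0,T];V)$. It satisfies $\|v\|_X\le C(\|v_0\|_V+\|h\|_Q)$ and $\frac d{dt}\|\nabla v\|^2=-2(\dot v,\Delta v)$.
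- For $v_0\in H$ and the condition $\partial_\nu v=\sigma_\Gamma-v$, there is a unique weak solution in $Y\subset C([0,T];H)$. It satisfies $\|v\|_Y\le C(\|v_0\|+\|h\|_Q+\|\sigma_\Gamma\|_{L^2(\Sigma)})$.

**(T2) The weak maximum principle.** Let $v\in Y$ solve $\dot v-\Delta v=h\in L^2(Q)$, $\partial_\nu v=\ell\in L^2(\Sigma)$, with $v(0)\le0$. If $h\le0$ and $\ell\le0$ wherever $v>0$, then $v\le0$. Indeed, testing with $v^+$ gives $\frac d{dt}\|v^+\|^2\le0$.

**(T3) Aubin–Lions** [8, Corollary 4]. The space $Y$, and hence $X$, embeds compactly in $L^2(Q)$.

**(T4) The Yosida approximation** [5, Chapter II]. The function $\beta_\lambda=(I-(I+\lambda\beta)^{-1})/\lambda$ is nondecreasing and $1/\lambda$-Lipschitz. It has a primitive with $0\le\hat\beta_\lambda\le\hat\beta$, and $\beta_\lambda(r)\in\beta(r-\lambda\beta_\lambda(r))$. On the domain of $\beta$, $|\beta_\lambda|\le|\beta^0|$ and $\beta_\lambda\to\beta^0$ as $\lambda\to0$. The relation "$\xi\in\beta(z)$ a.e." is preserved when $z$ converges strongly and $\xi$ weakly in $L^2(Q)$.

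Since $\beta_\lambda$ is nondecreasing, integration by parts gives

$$(-\Delta v,\beta_\lambda(v))\ge0\qquad(v\in W).\tag{3}$$

## 3. Proof of Theorem 1

Let $\bar\varphi=\min\{\varphi^+,N\}$ and $\bar z=\min\{z^+,1\}$. Define

$$\begin{aligned}
F(y)&=p(\sigma,z)\,\bar\varphi\,(1-\bar\varphi/N)-g(\sigma,z)\,\bar\varphi,\\
G(y)&=J(\varphi,z)-\frac{k_1(\varphi,z)\,\sigma^+}{k_2(\varphi,z)+\sigma^+},\\
P(y,u)&=w-\pi(\bar z)-\Psi(x,\varphi,\varepsilon(u)).
\end{aligned}$$

These are the right-hand sides of (1a), (1b) and (1d) when $0\le\varphi\le N$, $\sigma\ge0$ and $0\le z\le1$. The functions $F,G$ are bounded and continuous. The function $P$ is Lipschitz in $(\varphi,z,\varepsilon(u))$, and

$$\|P(y,u)\|\le C(1+\|\varphi\|+\|u\|_{V_0})\quad\text{for a.e. }t.\tag{4}$$

### Step 1. The scheme

Fix $0<\lambda\le\frac12$. Extend each unknown $v$ to $t<0$ by its initial value, and put $\tilde v(t)=v(t-\lambda^2)$. If $v\in H^1(B)$ for a Hilbert space $B$, then $v(t)-\tilde v(t)=\int_0^{\lambda^2}\dot v(t-s)\,ds$. Hence

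$$\|v-\tilde v\|_{L^2(B)}\le\lambda^2\|\dot v\|_{L^2(B)}.\tag{5}$$

With the conditions (2), we solve

$$\begin{aligned}
\dot\varphi-\Delta\varphi&=F(\tilde y),\\
\dot\sigma-\Delta\sigma&=G(\tilde y),\\
-\operatorname{div}[\mathcal A(\tilde y)\varepsilon(\dot u)+\mathcal B(\tilde y)\varepsilon(\tilde u)]&=f,\\
\dot z-\Delta z&=P(\tilde y,\tilde u)-\beta_\lambda(\tilde z).
\end{aligned}\tag{6}$$

Proceed through the intervals $I=[k\lambda^2,(k+1)\lambda^2]\cap[0,T]$ in order. On $I$, every term with a tilde is already known. So (T1) gives $\varphi,\sigma,z$, and Lax–Milgram in $L^2(I;V_0)$ gives $\dot u$, hence $u$. After finitely many steps we have a solution with $\varphi,z\in X$, $\sigma\in Y$ and $u\in H^1(V_0)$.

### Step 2. Bounds independent of $\lambda$

Since $F$ and $G$ are bounded, (T1) bounds $\varphi$ in $X$ and $\sigma$ in $Y$. Testing the third equation with $\dot u(t)$ gives

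$$\|\dot u(t)\|_{V_0}\le C\big(\|f(t)\|+\|\tilde u(t)\|_{V_0}\big)\le C+C\int_0^t\|\dot u\|_{V_0}.$$

By Gronwall, $u$ is bounded in $W^{1,\infty}(V_0)$. By (4), $P(\tilde y,\tilde u)$ is then bounded in $L^2(Q)$.

Put $\xi=\beta_\lambda(z)$ and $r=\beta_\lambda(z)-\beta_\lambda(\tilde z)$. The last equation of (6), together with (5), gives

$$\dot z-\Delta z+\xi=P(\tilde y,\tilde u)+r,\qquad \|r\|_Q\le\lambda\|\dot z\|_Q.\tag{7}$$

Square this equation and integrate over $Q$. The two cross terms containing $\dot z$ are time derivatives, and the third is nonnegative by (3). Thus

$$\|\dot z\|_Q^2+\|\Delta z\|_Q^2+\|\xi\|_Q^2+\Big[\|\nabla z\|^2+2\int_\Omega\hat\beta_\lambda(z)\Big]_{t=0}^{t=T}\le C+2\lambda^2\|\dot z\|_Q^2.$$

The bracket is at least $-\|\nabla z_0\|^2-2\int_\Omega\hat\beta(z_0)$, and $2\lambda^2\le\frac12$. So $\dot z$, $\Delta z$ and $\xi$ are bounded in $L^2(Q)$. By (T1), $z$ is bounded in $X$.

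### Step 3. The limit

Now index the approximate solutions by $\lambda$. Along a sequence $\lambda\to0$, $(y_\lambda,u_\lambda,\xi_\lambda)$ converges weakly or weakly-$*$, in the spaces of Step 2, to some $(y,u,\xi)$. The limit inherits the bounds and the initial values.

By (T3), $y_\lambda\to y$ in $L^2(Q)$. By continuity of translations,

$$\|\tilde y_\lambda-y\|_Q\le\|y_\lambda-y\|_Q+\|y(\cdot-\lambda^2)-y\|_Q\to0.$$

We may therefore assume that $\tilde y_\lambda\to y$ a.e. Then $F(\tilde y_\lambda)\to F(y)$ and $G(\tilde y_\lambda)\to G(y)$ in $L^2(Q)$, by dominated convergence.

The tensors $\mathcal A_\lambda=\mathcal A(\tilde y_\lambda)$ and $\mathcal B_\lambda=\mathcal B(\tilde y_\lambda)$ converge boundedly a.e. to $\mathcal A(y)$ and $\mathcal B(y)$. By dominated convergence, multiplication by such a sequence preserves both strong and weak convergence in $L^2(Q)$. Also $\tilde u_\lambda-u_\lambda\to0$ in $L^2(V_0)$ by (5). So the third equation of (6) passes to the weak limit, which gives (1c).

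Subtract (1c) from that equation. With $d=u_\lambda-u$ we obtain

$$-\operatorname{div}[\mathcal A_\lambda\varepsilon(\dot d)+\mathcal B_\lambda\varepsilon(d)+R_\lambda]=0,\qquad d(0)=0,$$

where

$$R_\lambda=(\mathcal A_\lambda-\mathcal A(y))\varepsilon(\dot u)+(\mathcal B_\lambda-\mathcal B(y))\varepsilon(u)+\mathcal B_\lambda\varepsilon(\tilde u_\lambda-u_\lambda).$$

The coefficient differences multiply fixed functions of $L^2(Q)$, so $\|R_\lambda\|_Q\to0$. Testing with $\dot d$, and then applying Gronwall, gives

$$\|\dot d\|_{V_0}\le C(\|d\|_{V_0}+\|R_\lambda\|),\qquad \sup_{[0,T]}\|d\|_{V_0}\le C\|R_\lambda\|_Q.\tag{8}$$

Hence $\tilde u_\lambda\to u$ in $L^2(V_0)$, and so $P(\tilde y_\lambda,\tilde u_\lambda)\to P(y,u)$ in $L^2(Q)$.

In (7) we have $\|r_\lambda\|_Q\le C\lambda\to0$. Finally, $\xi_\lambda\in\beta(z_\lambda-\lambda\xi_\lambda)$ and $z_\lambda-\lambda\xi_\lambda\to z$ in $L^2(Q)$, so $\xi\in\beta(z)$ by (T4). We have obtained (1c), (2) and

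$$\dot\varphi-\Delta\varphi=F(y),\qquad \dot\sigma-\Delta\sigma=G(y),\qquad \dot z-\Delta z+\xi=P(y,u),\qquad\xi\in\beta(z).\tag{9}$$

### Step 4. The truncations are inactive

The inclusion $\xi\in\beta(z)$ forces $0\le z\le1$. Each function $v$ in the table has $v(0)\le0$.

| $v$ | Source where $v>0$ | Flux where $v>0$ |
|---|---|---|
| $-\varphi$ | $-F=0$ | $0$ |
| $\varphi-N$ | $F=-gN\le0$ | $0$ |
| $-\sigma$ | $-G=-J\le0$ | $\sigma-\sigma_\Gamma\le0$ |
| $\sigma-M_0-J^*t$ | $G-J^*\le0$ | $\sigma_\Gamma-\sigma\le0$ |

By (T2), $0\le\varphi\le N$ and $0\le\sigma\le M_0+J^*t$. So (9) is (1a), (1b) and (1d). This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Every weak solution satisfies (9), and under (L) the functions $F,G$ are Lipschitz. We work directly with the solution.

We use two standard facts about elliptic equations with constant coefficients.

- The Neumann Laplacian on $H$ has domain $W$, and $\|v\|_{H^2}\le C(\|v\|+\|\Delta v\|)$ on $W$. If $\Gamma$ is $C^{2,1}$ and $\Delta v\in V$, then $\|v\|_{H^3}\le C(\|v\|+\|\Delta v\|_V)$ [7, Chapter 2].
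- Write $L_cv=-\operatorname{div}(c\,\varepsilon(v))$. If $c$ is a constant symmetric tensor with $ce:e\ge\alpha|e|^2$, then $L_c:W_0\to H$ is an isomorphism [9, Chapter 4]. By continuity of inversion, $L_c^{-1}$ is uniformly bounded on bounded sets of such $c$.

Since $n\le3$, we have $H^2\subset L^\infty$, $W^{1,6}\subset C^{0,1/2}(\overline\Omega)$ and $V\subset L^6$. The last embedding and Hölder's inequality give

$$\|v\|_{L^3}^2\le C\|v\|\,\|v\|_V.\tag{10}$$

**The tumor variable.** The square root $\Lambda=(I-\Delta)^{1/2}$ of the Neumann operator is an isomorphism $V\to H$ and $W\to V$. Since $F(y)\in L^2(V)$, (T1) gives a solution $v\in X$ with source $\Lambda F(y)$ and initial value $\Lambda\varphi_0$. By uniqueness in (T1),

$$\varphi=\Lambda^{-1}v\in H^1(V)\cap L^\infty(W).$$

Then $\Delta\varphi=\dot\varphi-F(y)\in L^2(V)$. If $\Gamma$ is $C^{2,1}$, this gives $\varphi\in L^2(H^3)$.

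**The damage variable.** Suppose $\dot z_i-\Delta z_i+\beta(z_i)\ni h_i$ with Neumann conditions, for $i=1,2$, and let $d=z_1-z_2$. Monotonicity gives $\frac12\frac d{dt}\|d\|^2+\|\nabla d\|^2\le\|h_1-h_2\|\,\|d\|$. Hence

$$\sup_{[0,t]}\|d\|+\|\nabla d\|_{L^2(0,t;H)}\le C\Big(\|d(0)\|+\int_0^t\|h_1-h_2\|\Big).\tag{11}$$

The source $h=P(y,u)$ lies in $H^1(H)$, because $w,\varphi,z,\varepsilon(u)$ do and $P$ is Lipschitz in them. The function $z_0$ is a stationary solution with source $-\Delta z_0+\beta^0(z_0)\in H$. Applying (11) to $z$ and $z_0$ gives $\|z(s)-z_0\|\le Cs$.

For the pair $z(\cdot+s)$ and $z$ on $[0,T-s]$, the right side of (11) is therefore at most $Cs$. Dividing by $s$ shows that $\dot z\in L^\infty(H)\cap L^2(V)$.

To separate $\Delta z$ from $\xi$, fix a time at which $z\in W$, $\xi\in H$ and $\xi\in\beta(z)$. Since $|\beta_\lambda(z)|\le|\xi|$, dominated convergence in (3) gives $(-\Delta z,\beta^0(z))\ge0$.

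The graph $\beta$ is multivalued at only countably many points, so $\xi=\beta^0(z)$ outside countably many level sets of $z$. On each level set, $\Delta z=0$ a.e.: apply to $z$, and then to $\nabla z$, the fact that the gradient of a Sobolev function vanishes a.e. on a level set. Hence $(-\Delta z,\xi)\ge0$, and

$$\|\Delta z\|^2+\|\xi\|^2\le\|h-\dot z\|^2\le C.$$

Thus $z\in L^\infty(W)$ and $\xi\in L^\infty(H)$.

**The displacement.** In [1] the tensors depend only on $(\varphi,z)$. In Theorems 2 and 3 we keep this restriction: **it is understood as part of (L).** By what we have just proved, $a=\mathcal A(\varphi,z)$ and $b=\mathcal B(\varphi,z)$ belong to $L^\infty(W^{1,6})$. For any tensor field $c$, Hölder's inequality gives

$$\|L_cv\|\le C\|c\|_{W^{1,6}}\|v\|_{H^2}.\tag{12}$$

**Lemma 4.** *Let $a$ be a symmetric tensor field on $\Omega$ with $\|a\|_{W^{1,6}}\le K$ and $ae:e\ge\alpha|e|^2$. Then $L_a:W_0\to H$ is an isomorphism, and $\|L_a^{-1}\|\le C(K,\alpha,\Omega)$.*

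*Proof.* Given $\theta>0$, choose a finite smooth partition of unity $(\chi_j)$ on $\overline\Omega$ and points $x_j$ such that $|a-a(x_j)|\le\theta$ on $\overline\Omega\cap\operatorname{supp}\chi_j$. By Hölder continuity of $a$, this choice need depend only on $\theta,K,\Omega$. For $v\in W_0$ the product rule gives

$$|L_{a(x_j)}(\chi_jv)-\chi_jL_av|\le C\theta\,|\nabla^2(\chi_jv)|+C_\theta(1+|\nabla a|)(|v|+|\nabla v|).$$

The constant-coefficient estimate then yields

$$\|\chi_jv\|_{H^2}\le C\|L_av\|+C\theta\|\chi_jv\|_{H^2}+C_\theta\|v\|_{W^{1,3}}.$$

Fix $\theta$ with $C\theta\le\frac12$, sum over $j$, and use (10):

$$\|v\|_{H^2}\le C\|L_av\|+C\|v\|_{H^1}^{1/2}\|v\|_{H^2}^{1/2}.$$

Coercivity gives $\|v\|_{H^1}\le C\|L_av\|$, so $\|v\|_{H^2}\le C\|L_av\|$. This holds uniformly on the segment from $\alpha\,\mathrm{Id}$ to $a$. The method of continuity [10, Theorem 5.2] carries surjectivity from $L_{\alpha\,\mathrm{Id}}$ to $L_a$. ∎

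Consider the linear differential equation in $W_0$

$$\dot U=L_{a(t)}^{-1}\big(f(t)-L_{b(t)}U\big),\qquad U(0)=u_0.$$

Its coefficients are bounded and measurable in time, by (12), Lemma 4 and continuity of inversion. Picard iteration gives a solution $U\in W^{1,\infty}(W_0)$. Both $U$ and $u$ solve (1c) with the same coefficients and initial value. The argument for (8), with zero remainder, gives $U=u$. This proves Theorem 2. ∎

All bounds in this section depend only on the data and on the norms in the definition of a weak solution.

## 5. Proof of Theorem 3

For two weak solutions put

$$E=\|\delta y\|^2+\|\delta u\|_{V_0}^2,\qquad D=\|\delta f\|^2+\|\delta w\|^2+\|\delta\sigma_\Gamma\|_{L^2(\Gamma)}^2,$$

$$\rho=|\delta\varphi|+|\delta z|,\qquad m=|\varepsilon(u_2)|+|\varepsilon(\dot u_2)|\in L^\infty(H).$$

By (L),

$$\|\delta F\|^2+\|\delta G\|^2+\|\delta P\|^2\le C(E+D).\tag{13}$$

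Test the differences of the equations (9) with $\delta y$. Since $\delta\xi\,\delta z\ge0$ and $(\delta\sigma_\Gamma-\delta\sigma)\delta\sigma\le\frac14|\delta\sigma_\Gamma|^2$, we get

$$\tfrac d{dt}\|\delta y\|^2+2\|\nabla\delta y\|^2\le C(E+D).$$

The difference of the momentum balances is

$$-\operatorname{div}[\mathcal A(y_1)\varepsilon(\delta\dot u)+\mathcal B(y_1)\varepsilon(\delta u)+R]=\delta f,\qquad |R|\le C\rho m.$$

Testing it with $\delta\dot u$ gives $\|\delta\dot u\|_{V_0}^2\le C(E+D+\|\rho m\|^2)$. Together with $\frac d{dt}\|\delta u\|_{V_0}^2\le E+\|\delta\dot u\|_{V_0}^2$, these estimates yield

$$\dot E+2\|\nabla\delta y\|^2+\|\delta\dot u\|_{V_0}^2\le C\big(E+D+\|\rho m\|^2\big).\tag{14}$$

**(a)** Suppose the data agree, so that $D=0$ and $E(0)=0$. Let $Z\in X$ solve

$$\dot Z-\Delta Z=|\delta F|+|\delta P|,\qquad\partial_\nu Z=0,\qquad Z(0)=0.$$

By (T2), $Z\ge0$. Next, (T2) applies to $\pm\delta\varphi-Z$. It also applies to $\pm\delta z-Z$: where this function is positive we have $\pm\delta z>0$, hence $\pm\delta\xi\ge0$, so its source is nonpositive. Therefore $\rho\le2Z$.

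Use $H^2\subset L^\infty$, then (T1) with the source cut off after time $t$, and then (13):

$$\int_0^t\|\rho m\|^2\le C\int_0^t\|Z\|_{H^2}^2\le C\int_0^t\big(\|\delta F\|^2+\|\delta P\|^2\big)\le C\int_0^tE.$$

Now (14) gives $E(t)\le C\int_0^tE$, so $E=0$. Equation (1d) then determines $\xi$.

**(b)** By (a), the second solution is the one from Theorem 1. Theorem 2 therefore bounds $m$ in $L^\infty(L^6)$ in terms of the data. By (10),

$$C\|\rho m\|^2\le C\|\delta y\|_{L^3}^2\le\|\nabla\delta y\|^2+CE.$$

Insert this in (14) and apply Gronwall. ∎

## 6. Why the two corrections are necessary

**The norm of $\delta u_0$.** The left side in Theorem 3(b) controls $\|\delta u_0\|_{V_0}$, which is not bounded by $C\|\delta u_0\|$ on any ball of $W_0$. The $H$-norm in the statement of [1, Theorem 3.6] is evidently a misprint, since the proof there ends with the $V_0$-norm.

**The $H^3$ assertion fails on some $C^2$ domains.** Choose $\gamma\in C^2[0,1]$ such that $\gamma''\notin H^{1/2}(I)$ for every open subinterval $I$. Such a function exists by Baire's theorem: for each rational interval $I$ and integer $k$, the set $\{v:\|v\|_{H^{1/2}(I)}\le k\}$ is closed and nowhere dense in $C[0,1]$. Let $\Omega\subset\mathbb R^2$ be a bounded $C^2$ domain whose boundary contains the graph of $\gamma$.

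Suppose $\psi\in W\cap H^3$. Flattening the boundary preserves $H^2$, so the traces $\psi_i(s)=\partial_i\psi(s,\gamma(s))$ lie in $H^{3/2}_{\rm loc}(0,1)$. The Neumann condition reads $\psi_2=\gamma'\psi_1$. Near a point where $\psi_1\ne0$ we would have $\gamma'=\psi_2/\psi_1\in H^{3/2}$, which is excluded. Hence $\psi_1=\psi_2=0$, and $\psi$ is constant on the graph.

The functions with constant trace on the graph form a proper closed subspace of $V$, while the Neumann eigenfunctions span a dense subspace. So some eigenfunction $\psi\in W\subset L^\infty$, with eigenvalue $\mu$, is not in $H^3$.

Take $p=g=0$ and $\varphi_0=N/2+c\psi$ with $c>0$ small. Choose the other data to satisfy all the hypotheses of [1]. Then $\varphi=N/2+ce^{-\mu t}\psi$, which is not in $L^2(H^3)$.
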